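\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate,hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\title{Reflexponents and Factorizing Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams refined the Shephard--Todd generating function using a second representation, and Arreche and Williams explained the resulting factorization by normal reflection subgroups. We prove that the factorization survives weighting by any linear character, and that this property characterizes the representations arising from normal reflection subgroups. Without weights, the irreducible groups admit exactly two further families of examples, both in rank two. In higher rank we also classify the factorizations that are nonlinear in the second variable.
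\end{abstract}

\maketitle

\section{Introduction}

While classifying the complex reflection groups in 1954, Shephard and Todd noticed that counting group elements by the codimension of their fixed spaces always produces a product of linear polynomials~\cite{ST}. Solomon found the reason nine years later, in the algebra of invariant differential forms~\cite{Sol}. The formula has since been extended to Galois twists~\cite{OS}, eigenspaces~\cite{LM}, cosets~\cite{BLM}, and linear characters~\cite{Leh,Beck}. We study a refinement that records a second representation, and determine which representations can play this role.

\subsection{Reflexponents}
Let $G\subset\GL(V)$ be a finite complex reflection group, not necessarily irreducible, and let $n=\dim V$. The \defn{fake degrees} of a representation $U$ are the $\dim U$ degrees in which its irreducible constituents occur in the coinvariant algebra. Those of $V$ and $V^*$ are the \defn{exponents} $e_i$ and the \defn{coexponents} $e_i^*$. Write $\fix_U(g)=\dim U^g$ and $\M_U(g)=\dim U-\fix_U(g)$. The classical formulas~\cite{ST,Sol,OS} are
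\begin{equation}\label{eq:st}
\sum_{g\in G}y^{\M_V(g)}=\prod_{i=1}^n(1+e_iy),\qquad
\sum_{g\in G}\det(g)\,y^{\M_V(g)}=\prod_{i=1}^n(1-e_i^*y).
\end{equation}
For a representation $U$ and a linear character $\chi$ of $G$, put
\[F_U^\chi(x,y)=\sum_{g\in G}\chi(g)\,(x/y)^{\M_U(g)}y^{\M_V(g)}.\]
We say that $F_U^\chi$ \defn{splits} if it is a product of factors $1+ax+by$ with $a,b\in\CC$.

For irreducible $G$, Williams attached a representation $V_\epsilon$ to each orbit of reflecting hyperplanes that is \defn{well-restricted} in his sense. He called the fake degrees $\epsilon_i$ of $V_\epsilon$ and $\epsilon_i^*$ of $V_\epsilon^*$ the \defn{reflexponents} and \defn{co-reflexponents}, and checked the following for each group.

\begin{theorem}[\cite{Wil}]\label{thm:williams}
For a well-restricted orbit, with the (co)reflexponents padded by zeros and suitably ordered,
\[F^1_{V_\epsilon}=\prod_{i=1}^n\big(1+\epsilon_ix+(e_i-\epsilon_i)y\big),\qquad
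F^{\det}_{V_\epsilon}=\prod_{i=1}^n\big(1-\epsilon^*_ix-(e^*_i-\epsilon^*_i)y\big).\]
\end{theorem}

Let $N$ be a normal subgroup of $G$ generated by reflections, allowing $N=1$. The orbit space $E=V/N$ is a vector space on which $G/N$ acts as a reflection group~\cite{BBR}. Arreche and Williams proved uniformly that the first identity of Theorem~\ref{thm:williams} holds for $E$, and gave a version with Galois twists that covers the weight $\det$~\cite[Theorem~1.4]{AW2}. Up to trivial summands, $V_\epsilon$ is the case in which $N$ is generated by the reflections outside the orbit. Representations that satisfy an identity of the first kind are called \defn{factorizing} in~\cite{AW1,AW2}.

\subsection{Factorizing representations}
Write $U\sim U'$ if $\M_U=\M_{U'}$. By Lemma~\ref{lem:equiv}, this means that $U$ and $U'$ differ only by trivial summands and by Galois twists of their constituents. Let $e_i^G(\chi)$ denote the fake degrees of $V\otimes\chi$, each decreased by the fake degree of $\chi$, and define $e_i^N(\chi)$ in the same way for $N$.

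Our first result extends the factorization to every linear character and proves the converse. The proof of the equivalence is case-free.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For any finite complex reflection group $G$ and any representation $U$ of $G$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $U\sim V/N$ for a normal reflection subgroup $N$ of $G$.
\item $F_U^\chi$ splits for every linear character $\chi$ of $G$.
\item $F_U^\chi$ splits for $\chi=1$ and for every one-dimensional constituent $\chi$ of $U$.
\end{enumerate}
In this case, for a suitable ordering,
\[F_U^\chi=\prod_{i=1}^n\Big(1+\big(e_i^G(\chi)-e_i^N(\chi)\big)x+e_i^N(\chi)\,y\Big).\]
If $G$ is real, these conditions hold as soon as $F_U^1$ splits.
\end{restatable}

The product formula is a special case of Theorem~\ref{thm:coset}, which also allows Galois twists, eigenspaces, and cosets. That theorem supplies the extension in the style of Lehrer and Michel that Douvropoulos proposed in~\cite[Section~5]{Wil}.

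Williams observed that when an orbit is not well-restricted, the weight $\det$ no longer produces the fake degrees of the dual representation. The determinant of $E=V/N$ always does. If $\epsilon_i$ and $\epsilon_i^*$ are the fake degrees of $E$ and $E^*$, suitably ordered, then
\begin{equation}\label{eq:corefl}
F_E^{\det_E}=\prod_{i=1}^n\big(1-\epsilon_i^*x+(e_i-\epsilon_i)y\big).
\end{equation}

It is natural to expect that $\chi=1$ suffices in (iii) for all groups. This is false. Let $G=G(m,p,2)$ with $p$ even, and put $a=m/p$ and $s=\diag(e^{2\pi i/a},1)$. The nondiagonal reflections form two conjugacy classes of size $m/2$. A linear character $\lambda$ is given by an arbitrary sign on each class and an arbitrary $a$th root of unity $\lambda(s)$. Call $\lambda$ \defn{exotic} if the two signs differ and the order $k$ of $\lambda(s)$ satisfies
\[p=4\text{ and }k>1\text{ is odd},\qquad\text{or}\qquad p=6\text{ and }k=4.\]

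\begin{restatable}{theorem}{thmexotic}\label{thm:exotic}
Let $G$ be irreducible and let $U$ be any representation of $G$. Then $F_U^1$ splits if and only if $U\sim V/N$ for a normal reflection subgroup $N$, or $U\sim\lambda$ for an exotic character $\lambda$. The two cases exclude each other, and
\[F^1_\lambda=\big(1+(2a-1)y\big)\big(1+\epsilon x+(m-1-\epsilon)y\big),\qquad \epsilon=m-\frac{m}{\lcm(2,k)}.\]
\end{restatable}

\begin{example}
The group $G(24,6,2)$ has order $192$, exponents $7,23$, and coexponents $1,25$. Let $\lambda$ be exotic with $\lambda(s)=i$. The fake degrees of $\lambda$ and $\lambda^*$ are $18$ and $14$, and both identities of Theorem~\ref{thm:williams} hold:
\[F^1_\lambda=(1+7y)(1+18x+5y),\qquad F_\lambda^{\det}=(1-y)(1-14x-11y).\]
Yet $\ker\lambda$ is not a reflection group. It has order $48$, and its twelve reflections generate a dihedral group of order $24$.
\end{example}

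If $F_U^1$ splits, then each reflection of $G$ acts on $U$ as a reflection or trivially. The faithful irreducible representations of an irreducible group with this property are the Galois twists of $V$, by Marin and Michel~\cite{MM}. In general the property does not imply splitting: the two-dimensional irreducible representation of $\mathfrak S_4$ gives $(1+2x)(1+4x+3y^2)$.

\subsection{Nonlinear factors}
Our last result allows the factors to depend arbitrarily on $t=x/y$, so that reflections need no longer act as reflections on $U$. Write $\mu_b$ for the group of $b$th roots of unity, and $\mu_b^n$ for the corresponding group of diagonal matrices.

\begin{restatable}{theorem}{thmnonlinear}\label{thm:nonlinear}
Let $G$ be irreducible of rank $n\geq3$ and let $U$ be any representation of $G$. Then
\[\sum_{g\in G}t^{\M_U(g)}y^{\M_V(g)}=\prod_{i=1}^n\big(1+f_i(t)\,y\big)\]
for some $f_1,\dots,f_n\in\RR[t]$ if and only if one of the following holds.
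\begin{enumerate}[\upshape(a)]
\item $G=G(m,p,n)$ with $p<m$, and $U$ is equivalent to a direct sum of representations $V/\mu_b^n$ and $V/G(m,m/c,n)$. Here all $b$ and $c$ divide $m/p$, and every $b$ that occurs divides every $c$ that occurs.
\item $G$ is any other group, and $U\sim V^{\oplus\alpha}\oplus(V/N)^{\oplus\beta}$ for a normal reflection subgroup $N$ and integers $\alpha,\beta\geq0$.
\end{enumerate}
\end{restatable}

The exotic characters show that the hypothesis $n\geq 3$ is needed.

\section{Numerology}

Throughout, $S=\CC[V]$, the degrees of $G$ are $d_i=e_i+1$, and $z=q-1$. We work with
\[P_U^\chi(q,t)=q^nF_U^\chi(t/q,1/q)=\sum_{g\in G}\chi(g)\,q^{\fix_V(g)}t^{\M_U(g)},\]
and omit $\chi$ when it is trivial. Thus $F_U^\chi$ splits if and only if $P_U^\chi=\prod_{i=1}^n(q+b_i+a_it)$ for some $a_i,b_i\in\CC$. Standard facts on reflection groups and their classification can be found in~\cite{LT}.

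\subsection{Fixed spaces}
The first lemma is standard.

\begin{lemma}\label{lem:equiv}
Two representations of a finite group satisfy $U\sim U'$ if and only if their nontrivial irreducible constituents, counted with multiplicity, can be matched in Galois conjugate pairs.
\end{lemma}

\begin{proof}
Galois twists preserve $\M$. For the converse, add trivial summands so that $\dim U=\dim U'$. The traces on $U$ of the elements of a cyclic subgroup $C$ sum to $|C|\dim U^C$. By M\"obius inversion, these numbers determine the sum of the traces of the generators of each $C$. They therefore determine the character of the sum of all Galois twists of $U$. So each Galois orbit of irreducibles has the same total multiplicity in $U$ and in $U'$.
\end{proof}

\begin{lemma}\label{lem:real}
Suppose that $G\neq1$ and that $P_U(q,t)$ has only real roots in $q$ for every $t>0$. If $\alpha\leq\M_U(s)\leq\beta$ for all reflections $s\in G$, then $\alpha\M_V\leq\M_U\leq\beta\M_V$ on $G$.
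\end{lemma}

\begin{proof}
Fix $t>0$ and write $P_U=\prod_i(q+f_i)$. The coefficients are nonnegative, so $f_i\geq0$. The coefficient of $q^{n-k}$ is then at most $(\sum_if_i)^k$. Hence
\[t^{\M_U(g)}\leq\Big(\sum_{s\text{ a reflection}}t^{\M_U(s)}\Big)^{\M_V(g)}\]
for all $g\in G$. Let $t\to0$ and $t\to\infty$.
\end{proof}

\subsection{Normal reflection subgroups}\label{sec:quot}
Let $N$ be a normal reflection subgroup and put $H=G/N$. Choose basic invariants of $N$ that span a $G$-stable space $E^*$. This identifies $V/N$ with the graded vector space $E$. The group $H$ acts faithfully on $E$, and it is a reflection group because $\CC[E]^H=S^G$ is a polynomial ring. Write
\[H=H_1\times\dots\times H_r,\qquad E=E_0\oplus E_1\oplus\dots\oplus E_r,\]
where $E_0=E^H$ and $H_j$ is a nontrivial irreducible reflection group on $E_j$. The $H$-modules $E_1,\dots,E_r$ are pairwise nonisomorphic, so each $E_j^*$ with $j\geq1$ consists of invariants of a single degree $c_j$.

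The coset formula of~\cite[Section~3]{BLM}, also used in~\cite{AW1}, states that for $h\in H$,
\begin{equation}\label{eq:coset}
\sum_{g\in h}q^{\fix_V(g)}=R(z)\prod_{j=1}^r(1+z/c_j)^{\fix_{E_j}(h)}.
\end{equation}
Here $R(z)=|N|\prod_c(1+z/c)$, with $c$ running over the degrees of a homogeneous basis of $E_0^*$. Comparing leading terms gives two facts. Every reflection of $G$ outside $N$ maps to a reflection of $H$, and exactly $c_j$ reflections of $G$ lie above each reflection of $H_j$.

If $U=\bigoplus_jU_j$ with $U_j$ a representation of $H_j$, and $\chi$ is a linear character of $H$, then \eqref{eq:coset} gives
\begin{equation}\label{eq:factor}
P_U^\chi(q,t)=R(z)\prod_{j=1}^r\ \sum_{h\in H_j}\chi(h)\,(1+z/c_j)^{\fix_{E_j}(h)}\,t^{\M_{U_j}(h)}.
\end{equation}
Take $U=E$ and apply \eqref{eq:st} to each $H_j$. For $\chi=1$, an exponent $e$ of $H_j$ contributes the factor $q+c_j-1+c_je\,t$. For $\chi=\det_E$, a coexponent $e^*$ contributes $q+c_j-1-c_je^*t$. The numbers $c_je$ and $c_je^*$ are the fake degrees of $E_j$ and $E_j^*$ for $G$, since $(S\otimes W)^G=(\CC[E]\otimes W)^H$ for every $H$-module $W$. This proves~\eqref{eq:corefl}.

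\section{Proof of Theorem~\ref{thm:main}}

\thmmain*

\subsection{The product formula}
Let $\gamma\in\GL(V)$ have finite order, normalize $G$ and $N$, and fix $\chi$. Put $\Gamma=\langle G,\gamma\rangle$, and choose $E^*$ to be $\Gamma$-stable. Let $\sigma$ be a field automorphism of $\CC$, and let $M=V^\sigma$ be the corresponding twist of the $\Gamma$-module $V$.

For $W\in\{G,N\}$, the polynomials on which $W$ acts by $\chi$ form a free $S^W$-module on one generator $Q_W$. By Stanley's theorem~\cite{Sta}, $Q_W$ is a product of linear forms defining reflecting hyperplanes, and each hyperplane occurs with multiplicity less than the order of its pointwise stabilizer in $W$. Both $Q_G$ and $Q_N$ are eigenvectors for $\Gamma$. We extend $\chi$ to $\Gamma$ by $gQ_G=\chi(g)Q_G$. Define
\[\Omega_W^k=\big(Q_W^{-1}S\otimes{\textstyle\bigwedge^k}M^*\big)^W,\]
graded by degree in $Q_W^{-1}S$. This is a free $S^W$-module of rank $\binom nk$. When $\sigma=1$, a homogeneous basis of $\Omega_W^1$ has degrees $e_i^W(\chi)$.

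The next lemma is due to Shepler~\cite{She} for $\sigma=1$ and to Beck~\cite{Beck} in general. We include a short proof.

\begin{lemma}\label{lem:ext}
The wedge product gives an isomorphism $\bigwedge^k_{S^W}\Omega_W^1\cong\Omega_W^k$.
\end{lemma}

\begin{proof}
By Galois descent, it is an isomorphism over the fraction field of $S^W$. Both modules are free, so it suffices to show that this map and its inverse are regular outside a subset of codimension two in $V/W$. Let $v\in V$ lie on at most one reflecting hyperplane. Completion at the image of $v$ turns $\Omega_W^k$ into $(Q_W^{-1}\widehat S_v\otimes\bigwedge^kM^*)^{W_v}$. The claim is clear if $W_v=1$.

Otherwise $W_v$ is cyclic and fixes a hyperplane $\{l=0\}$, on which $Q_W$ vanishes to some order $j<|W_v|$. Choose an eigenbasis $y_1,\dots,y_n$ of $M^*$ with $y_2,\dots,y_n$ fixed by $W_v$. Let $u\geq-j$ be minimal with $l^uy_1$ invariant. An invariant element of $l^{-j}\widehat S_v$ has no pole. Hence, for every $k$, the $k$-fold wedges of $l^uy_1,y_2,\dots,y_n$ form a basis of the completed module.
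\end{proof}

For $g\in\Gamma$, put $\Pi(g)=\prod_\lambda\frac{1-\sigma(\lambda)}{1-\lambda}$, where $\lambda$ runs over the eigenvalues of $g$ on $V$ other than $1$. Choose basic invariants of $G$, of degrees $d_i$, on which $\gamma^{-1}$ acts by scalars $\xi_i$.

\begin{theorem}\label{thm:coset}
Let $b_1,\dots,b_n$ be the degrees of a homogeneous basis of $\Omega_N^1$. There is a homogeneous basis of $\Omega_G^1$ consisting of eigenvectors of $\gamma^{-1}$, with degrees $a_i+b_i$ and eigenvalues $\eta_i$, for which the following holds. Put $I=\{i:\eta_i=1\}$ and $J=\{i:\xi_i=1\}$. If $|I|=|J|$, then
\[\sum_{g\in G\gamma}\chi(g)\Pi(g)\,q^{\fix_V(g)}t^{\fix_E(g)}
=\prod_{i\in I}(qt+b_it+a_i)\prod_{i\notin I}(1-\eta_i)\prod_{i\notin J}\frac{d_i}{1-\xi_i}.\]
Otherwise the sum is zero.
\end{theorem}

The case $\chi=1$, $\gamma=1$ is~\cite[Theorem~1.4]{AW2}. We take from that paper the second grading and the idea of passing to the limit one coset of $N$ at a time.

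\begin{proof}
Write $\Omega_N^1=S^N\otimes Y$ with $Y=\bigoplus_bY_b$ a graded $\Gamma$-stable subspace. Put $Q=Q_G/Q_N\in S^N$. Lemma~\ref{lem:ext} for $N$ gives
\[\big(Q_G^{-1}S\otimes{\textstyle\bigwedge}M^*\big)^N=Q^{-1}S^N\otimes{\textstyle\bigwedge}Y=:\mathcal A,\qquad \mathcal A^H=\bigoplus_k\Omega_G^k.\]
In particular, $\Omega^1_G$ is the direct sum of the free $S^G$-modules $(Q^{-1}S^N\otimes Y_b)^H$, of ranks $\dim Y_b$. Choose a homogeneous basis of eigenvectors in each summand. This gives basis elements of degree $a_i$ in $Q^{-1}S^N$ and degree $b_i$ in $Y$, with eigenvalues $\eta_i$.

Fix generic real $q,t$ and let $0<X<1$. Give weight $(-1)^kX^{a+tb+kqt}$ to the part of $\mathcal A$ that has degree $a$ in $Q^{-1}S^N$ and degree $b$ in $\bigwedge^kY$. For a coset $h\in G\gamma/N$, let $T_h(X,t)$ be the weighted trace of $h^{-1}$ on $\mathcal A$. Lemma~\ref{lem:ext} for $G$ gives
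\begin{equation}\label{eq:trace}
\frac1{|H|}\sum_hT_h(X,t)=\prod_{i=1}^n\frac{1-\eta_iX^{qt+b_it+a_i}}{1-\xi_iX^{d_i}}.
\end{equation}

Let $h^{-1}$ act by $\kappa_h$ on $Q^{-1}$, with eigenvalues $\eta_i(h)$ on $Y$, and with eigenvalues $\xi_i(h)$ on $E^*$. Writing $d_i^N$ for the degrees of $N$, we have
\begin{equation}\label{eq:Th}
T_h(X,t)=\kappa_hX^{-\deg Q}\prod_{i=1}^n\frac{1-\eta_i(h)X^{t(q+b_i)}}{1-\xi_i(h)X^{d_i^N}}.
\end{equation}
At $t=1$ the weight depends only on $k$ and the total degree $a+b$, so Molien's formula gives
\[T_h(X,1)=\frac{X^{-\deg Q_G}}{|N|}\sum_{g\in h}\chi(g)\frac{\det(1-X^qg\mid M)}{\det(1-Xg\mid V)}.\]
As $X\to1$, this tends to $|N|^{-1}\sum_{g\in h}\chi(g)\Pi(g)q^{\fix_V(g)}$.

Exactly $\fix_E(h)$ factors in the denominator of \eqref{eq:Th} vanish at $X=1$. Since the limit is finite, at least as many vanish in the numerator. If more do, the limit is zero for every $t$. If equally many do, each contributes one factor of $t$. In both cases,
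\[\lim_{X\to1}T_h(X,t)=t^{\fix_E(h)}\lim_{X\to1}T_h(X,1).\]
Now multiply \eqref{eq:trace} by $|G|=\prod_id_i$ and let $X\to1$. The left side tends to the sum in the theorem, which forces $|I|\geq|J|$. The right side tends to the stated product if $|I|=|J|$, and to zero if $|I|>|J|$.
\end{proof}

For example, take $\chi=1$ and $\sigma=1$, and let $\gamma^{-1}$ be a scalar $\zeta$ of order $d$. We may take $Y$ to be spanned by the differentials of the elements of $E^*$, so the $a_i$ are the fake degrees $\epsilon_i$ of $E$. We obtain
\[\sum_{g\in G}q^{\fix_V(\zeta^{-1}g)}\,t^{\fix_E(\zeta^{-1}g)}=\prod_{d\mid d_i}\big(qt+(e_i-\epsilon_i)t+\epsilon_i\big)\prod_{d\nmid d_i}d_i.\]

\subsection{The converse}
In the notation of Section~\ref{sec:quot}, call a linear character of $H$ \defn{mixed} if it is nontrivial on at least two of the factors $H_j$.

\begin{proposition}\label{prop:mixed}
Suppose that $F_U^1$ splits, and let $N$ be generated by the reflections of $G$ that act trivially on $U$. Then every reflection of $H=G/N$ acts on $U$ as a reflection. If no constituent of $U$ is a mixed character, then $U\sim V/N$.
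\end{proposition}

\begin{proof}
There is no cancellation in $F_U^1$, and it is a polynomial, so $\M_U\leq\M_V$. Every reflection of $H$ is the image of a reflection of $G$ outside $N$. This proves the first claim.

Write $P_U=\prod_i(q+b_i+a_it)$. Setting $t=1$ shows that $1+a_i+b_i=d_i$, after reordering. Now set $q=1$ and apply \eqref{eq:st} to the image of $G$ in $\GL(U)$, which is a reflection group. This shows that $1+b_i\neq0$ and that $a_i/(1+b_i)$ is a nonnegative integer. Hence all $a_i$ and $b_i$ are real.

An irreducible constituent of $U$ has the form $W_1\boxtimes\dots\boxtimes W_r$. If $W_j$ is nontrivial, some reflection $h\in H_j$ has $1=\M_U(h)\geq\prod_{i\neq j}\dim W_i$. So a constituent with two nontrivial factors is a mixed character. If there is none, then up to trivial summands $U=\bigoplus_jU_j$, with $U_j$ a representation of $H_j$. For $t>0$, each sum in \eqref{eq:factor} with $\chi=1$ then has only real roots as a polynomial in $1+z/c_j$. Lemma~\ref{lem:real}, applied to $H_j\subset\GL(E_j)$ with $\alpha=\beta=1$, gives $\M_{U_j}=\M_{E_j}$.
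\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:coset}, take $\gamma=1$ and $\sigma=1$, substitute $q=1/y$ and $t=y/x$, and multiply by $x^n$. This gives the product formula, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and let $N$ be as in Proposition~\ref{prop:mixed}. Suppose that $U=\chi\oplus U'$ with $\chi$ mixed. Each reflection acts nontrivially on at most one of the two summands. So the image of $G$ in $\GL(U)$ is the direct product of $\chi(G)$ and the image $G'$ in $\GL(U')$, and
\[P_U^\chi(1,t)=|\ker U|\,(1-t)\sum_{g\in G'}t^{\M_{U'}(g)}.\]
This has a simple zero at $t=1$. Therefore exactly one linear factor of $P_U^\chi$ vanishes at $(1,1)$, and $P_U^\chi(q,1)$ has a simple zero at $q=1$. On the other hand, \eqref{eq:coset} gives
\[P_U^\chi(q,1)=R(z)\prod_{j=1}^r\ \sum_{h\in H_j}\chi(h)(1+z/c_j)^{\fix_{E_j}(h)},\]
and at least two of these sums vanish at $z=0$. This contradiction and Proposition~\ref{prop:mixed} prove (i).

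Finally, let $G$ be real and assume only that $P_U=\prod_i(q+b_i+a_it)$. Then $H$ is a Coxeter group, with $\rho=n-\dim E_0$ simple reflections. Each of its elements is conjugate to its inverse, so $(-1)^{\M_U}=\det_U=\det_E$ on $H$. By \eqref{eq:factor} and \eqref{eq:st}, the polynomial $P_U(q,-1)=P_E^{\det_E}(q,1)$ has $\rho$ roots $z=c_j(e^*-1)\geq0$. A factor with $a_i=0$ has the negative root $z=-d_i$. So at least $\rho$ of the $a_i$ are nonzero, and $\dim U/U^G\geq\deg_tP_U\geq\rho$. If $U$ had a mixed constituent, two simple reflections would fix the same hyperplane of $U$, giving $\dim U/U^G<\rho$. Hence (i) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:exotic}}

\thmexotic*

We use the following consequence of the classification here and in the next section. An irreducible group of rank at least three has a single orbit of reflecting hyperplanes, except for $G_{26}$, $G_{28}$, and $G(m,p,n)$ with $p<m$, which have two. Outside this last family, the pointwise stabilizer $G_L$ of each reflecting hyperplane $L$ has prime order.

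\begin{proof}
Suppose that $F_U^1$ splits and that $U\not\sim V/N$, with $N$ as in Proposition~\ref{prop:mixed}. Then $U$ has a mixed constituent $\lambda$, so $r\geq2$ and $N\neq1$. The cyclic groups $G_L$ belonging to one orbit of hyperplanes all map into a single $H_j$. So at least two orbits have $G_L\not\subset N$.

\smallskip
\textbf{Rank at least three.}
For $G_{26}$ and $G_{28}$, the last condition forces $N=1$. For $G(m,p,n)$ it forces $N=\mu_b^n$ for some $b$. Then $E$ is the monomial representation of $G(m/b,p,n)$, which has only one nontrivial constituent. Both are contradictions, so $n=2$.

\smallskip
\textbf{Rank two.}
Now $H_1$ and $H_2$ are cyclic, of orders $k_1,k_2>1$, and the degrees of $G$ are $D_j=c_jk_j$. Every nonidentity element of $H_j$ acts on $U$ as a reflection. Hence $U\sim\lambda$, and $\lambda$ is faithful on each $H_j$. Its kernel in $H$ has order $\kappa=\gcd(k_1,k_2)$ and contains no reflection. By \eqref{eq:coset},
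\[P_\lambda=t\,(z+D_1)(z+D_2)+(1-t)\big(z^2+(c_1+c_2)z+\kappa c_1c_2\big).\]
This has degree one in $t$, so it splits if and only if the two quadratics have a common root. Number the factors so that this root is $-D_1$. The condition becomes
\begin{equation}\label{eq:dioph}
c_1k_1(k_1-1)=c_2(k_1-\kappa),\qquad\text{that is,}\qquad\frac{D_2}{D_1}=\frac{k_2(k_1-1)}{k_1-\kappa}.
\end{equation}
Thus $k_1\nmid k_2$ and $D_2/D_1\geq k_2\geq2$. In particular, $k_1$ and $k_2$ are not both $2$.

The zero set of the basic invariant spanning $E_j^*$ is the preimage of a line in $V/N$. It is therefore a single orbit $\mathcal H_j$ of lines. It contains the fixed line of every reflection that maps nontrivially into $H_j$, and $G_L$ maps onto $H_j$ for each $L\in\mathcal H_j$. Counting the $c_j$ reflections above a generator of $H_j$, we find that
\[k_j\text{ divides }|G_L|\qquad\text{and}\qquad D_j=|\mathcal H_j|\,|G_L|.\]
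Call $|\mathcal H|\,|G_L|$ the \defn{weight} of an orbit $\mathcal H$. It is the number of hyperplanes in the orbit plus the number of associated reflections.

\smallskip
\textbf{Exceptional groups of rank two.}
All orbits of such a group have the same weight, except in $G_{13}$ and $G_{15}$ (see the tables in~\cite{Wil}). In those two groups, one orbit has weight $12$ and $|G_L|=2$, and the others have weight $24$. The inequality $D_2/D_1\geq k_2$ would force $k_1=k_2=2$, which is excluded.

\smallskip
\textbf{The groups $G(m,p,2)$.}
Put $a=m/p$, so that the degrees are $2a$ and $m$. The coordinate axes have weight $2a$ and $|G_L|=a$. The other lines have $|G_L|=2$. They form one orbit of weight $2m$ if $p$ is odd, and two orbits of weight $m$ if $p$ is even.

Since $k_1$ and $k_2$ are not both $2$, one of the $\mathcal H_j$ consists of the axes. If it were $\mathcal H_2$, we would have $k_1=2$ and $k_2\leq D_2/D_1\leq2a/m\leq2$. So it is $\mathcal H_1$. Then $D_1=2a$, $D_2=m$, $k_2=2$, and $p$ is even. Equation~\eqref{eq:dioph} now reads
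\[p=\frac{4(k_1-1)}{k_1-\kappa}.\]
For odd $k_1$ this gives $p=4$. For even $k_1$ it gives $p=4+4/(k_1-2)$, which is an even integer only when $k_1=4$ and $p=6$. The reflections of the third orbit lie in $N$, so $\lambda$ is exotic.

\smallskip
\textbf{Exotic characters.}
Conversely, let $\lambda$ be exotic and put $k'=\lcm(2,k)$. The kernel of $\lambda$ has order $2am/k'$ and contains $m/2+2(a/k-1)$ reflections. In both families,
\[P_\lambda(q,0)=z^2+\Big(\frac m2+\frac{2a}k\Big)z+\frac{2am}{k'}=(z+2a)\Big(z+\frac m{k'}\Big).\]
Since $P_\lambda(q,1)=(z+2a)(z+m)$, this gives the stated formula.

The values of $\lambda$ sum to $-2$ over the reflections and to $0$ over $G$. Hence $P_\lambda^\lambda=tz^2+(1-t)P_\lambda(q,0)$, which does not split. By Theorem~\ref{thm:main}, $\lambda$ is not equivalent to any $V/N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nonlinear}}

\thmnonlinear*

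The condition says that $P_U=\prod_i(q+f_i(t))$. It holds for the representations in (b), because then $P_U(q,t)=t^{n\alpha}P_{V/N}(q/t^\alpha,t^\beta)$. Those in (a) are treated at the end of the section.

Suppose that the condition holds. Write $\ell=\M_U$, and let $\alpha$ be the least value of $\ell$ on a reflection. The numbers $f_i(1)$ are the exponents of $G$, so $f_i\neq0$. For $t>0$ we have $0\leq f_i(t)\leq\sum_st^{\ell(s)}$, where $s$ runs over the reflections. So each $f_i$ has positive leading coefficient and is divisible by $t^\alpha$.

\begin{lemma}\label{lem:degree}
Suppose that $\deg f_i\geq\tau$ for all $i$. Then $\ell-\tau\M_V$ attains its maximum at an element with $\fix_V=0$. If it also attains its maximum at an element with $\fix_V>0$, then some $f_i$ has degree $\tau$.
\end{lemma}

\begin{proof}
Compare degrees in the coefficient of $q^{n-k}$. The maximum of $\ell-\tau\M_V$ over the elements with $\M_V=k$ is the sum of the $k$ largest of the nonnegative numbers $\deg f_i-\tau$.
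\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
We follow the classification.

\smallskip
\textbf{One orbit of hyperplanes.}
All reflections generate conjugate subgroups, so $\ell=\alpha$ on all of them. Lemma~\ref{lem:real} gives $U\sim V^{\oplus\alpha}$.

\smallskip
\textbf{The groups $G_{26}$ and $G_{28}$.}
Let $N$ be generated by the reflections of one orbit on which $\ell=\alpha$. The standard generators of $G$ belonging to the other orbit generate a proper parabolic subgroup $K$, which maps isomorphically onto $G/N$. The three possibilities are listed in Figure~\ref{fig:cases}.

\begin{figure}[htbp]
\[\begin{array}{ccc|cc}
G&N&K&\text{exponents of }G&\text{exponents of }N\\\hline
G_{26}&G_{25}&\mathfrak S_2&5,11,17&5,8,11\\
G_{28}&W(D_4)&\mathfrak S_3&1,5,7,11&1,3,3,5\\
G_{26}&G(3,3,3)&G_4&5,11,17&2,2,5
\end{array}\]
\caption{The decompositions $G=N\rtimes K$ for $G_{26}$ and $G_{28}$.}
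\label{fig:cases}
\end{figure}

In each case $N$ is irreducible, and each of its parabolic subgroups of rank $j$ is generated by $j$ reflections. An element $g\in N$ lies in such a subgroup with $j=\M_V(g)$, so $\ell\leq\alpha\M_V$ on $N$. Lemma~\ref{lem:real} gives $\ell\geq\alpha\M_V$ on $G$. Hence $U|_N\sim V^{\oplus\alpha}$.

By Lemma~\ref{lem:equiv}, we may twist the constituents of $U$ so that each one either is trivial on $N$ or contains $V|_N$. Clifford theory then gives
\[U\sim(V\otimes A)\oplus B,\]
where $A$ and $B$ are representations of $G/N\cong K$ and $\dim A=\alpha$. Suppose first that $K$ acts trivially on $A$. Then $P_B$ has only real roots for $t>0$. The reflections of $G/N$ generate conjugate subgroups, so \eqref{eq:factor} and Lemma~\ref{lem:real} give $B\sim(V/N)^{\oplus\beta}$, as required.

Suppose instead that $K$ acts nontrivially on $A$. Put
\[\ell'=\ell-\alpha\M_V=\M_B+\delta,\qquad\text{where }\delta=\alpha\fix_V-\fix_{V\otimes A}.\]
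Note that $\delta\leq0$ wherever $\fix_V=0$. In each case we shall find $k\in K$ that maximizes $\M_B$ and has $\delta(k)\geq0$. Lemma~\ref{lem:degree} then forces $\delta(k)=0$, and $f_i=e\,t^\alpha$ for some $i$ and some exponent $e$ of $G$. The latter says that $\sum_g(-e)^{\fix_V(g)}t^{\ell'(g)}=0$. Recall that $\ell'\geq0$, with equality on $N$. Let $C(q)$ be the sum of $q^{\fix_V(g)}$ over the elements that minimize $\ell'$ on $G\setminus N$. Extracting one coefficient gives
\begin{equation}\label{eq:level}
C(-e)=0\qquad\text{or}\qquad C(-e)+\sum_{g\in N}(-e)^{\fix_V(g)}=0.
\end{equation}
Below, $\nu_\lambda(g)$ is the multiplicity of $\lambda$ as an eigenvalue of $g$ on $V$.

\emph{The case $K=\mathfrak S_2$.} The generator $k$ maximizes $\M_B$ and has $\delta(k)=\M_A(k)>0$, a contradiction.

\emph{The case $K=\mathfrak S_3$.} We have $\delta=2\M_A$ on the transpositions of $K$ and $\delta=\M_A$ on its $3$-cycles. Choose $k\neq1$ maximizing $\M_B$. Since $\delta(k)=0$, the element $k$ is a $3$-cycle, and the nontrivial part of $A$ consists of $u>0$ copies of the sign representation.

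So $\delta=0$ on the cosets of order three, and $\delta=u(\nu_1-\nu_{-1})$ on the three cosets of order two. Each of the latter is a copy of $W(B_4)\setminus W(D_4)$. There $\nu_1-\nu_{-1}$ is the number of positive cycles of odd length minus the number of negative cycles of odd length. Its minimum is $-2$, attained by four elements of signed cycle type $(1,\bar1,\bar1,\bar1)$ and twelve of type $(\bar2,\bar1,\bar1)$. Hence $C(q)=12q+36$. For $e=1,5,7,11$, we have $C(-e)=24,-24,-48,-96$, while the sum over $N$ is $0,0,192,3840$. This contradicts~\eqref{eq:level}.

\emph{The case $K=G_4\cong\mathrm{SL}_2(3)$.} Write $V|_K=\CC\oplus V_K$, and let $s\in K$ be a reflection, with eigenvalues $1,\omega$ on $V_K$. Let $k$ be the product of $s$ with the unique involution of $K$. The eigenvalues of $k$ on the seven irreducible representations of $K$ are
\[\{1\},\ \{\omega\},\ \{\bar\omega\},\ \{-1,-\omega\},\ \{-1,-\bar\omega\},\ \{-\omega,-\bar\omega\},\ \{1,\omega,\bar\omega\}.\]
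The last representation is a group of rotations of $\RR^3$, so $k$ maximizes $\M$ in all seven. Since $k$ has eigenvalues $1,-1,-\omega$ on $V$, the number $\delta(k)$ counts its eigenvalues on $A$ outside $\{1,-1,-\bar\omega\}$. So $\delta(k)\geq0$, and equality forces the nontrivial part of $A$ to consist of $u>0$ copies of $V_K^*$. On a coset with eigenvalues $\lambda,\lambda'$ on $V_K$, we then have
\[\delta=u\,(2\nu_1-\nu_\lambda-\nu_{\lambda'}).\]

The scalar $-1\in G$ maps to the involution of $K$. On the cosets of even order, $\M_B\geq\M_B(-1)$ and $\delta\geq-6u$, and the latter is an equality only at $-1$. Every coset of order three has the form $sN$ for some $s$ as above. There $\delta=u(\nu_1-\nu_\omega)\geq-2u$, because the scalar $\omega$ lies in $N$. Equality holds at $\omega s$, and only at elements with $\nu_1=0$ that are $\omega$ times a reflection. Since $G$ has $33$ reflections, $C$ is a constant between $1$ and $67$. For $e=5,11,17$, the sum over $N$ is $0,-486,-2700$. This again contradicts~\eqref{eq:level}.

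\smallskip
\textbf{The family $G(m,p,n)$: elements with $\M_V=2$.}
Put $a=m/p>1$ and $s_\zeta=\diag(\zeta,1,\dots,1)$. The nondiagonal reflections are all conjugate; let $\tau$ be the value of $\ell$ on them. Set
\[w=\sum_{1\neq\zeta\in\mu_a}t^{\ell(s_\zeta)},\qquad \phi_i=f_i-w,\qquad\text{so that}\qquad\Phi:=\sum_i\phi_i=m\binom n2t^\tau.\]
Then
\[\sum_{i<j}\phi_i\phi_j=\sum_{\M_V(g)=2}t^{\ell(g)}-\binom n2w^2-(n-1)\,w\,\Phi.\]
The two subtracted terms are sums of $t^{\ell(s)+\ell(s')}$ over pairs of reflections. The first runs over unordered pairs of diagonal reflections in different coordinates. The second runs over pairs in which $s$ is nondiagonal and exchanges coordinates $i<j$, and $s'$ is diagonal in a coordinate other than $j$. The products $ss'$ of all these pairs are distinct and have $\M_V=2$. Call these products \defn{paired}. We obtain
\[\sum_{i<j}\phi_i\phi_j=\sum_{ss'\text{ paired}}\big(t^{\ell(ss')}-t^{\ell(s)+\ell(s')}\big)+\sum_{\substack{\M_V(g)=2\\g\text{ not paired}}}t^{\ell(g)}.\]

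Since $\ell(ss')\leq\ell(s)+\ell(s')$, every summand is nonnegative for $0<t<1$. But $\sum_i\phi_i^2+2\sum_{i<j}\phi_i\phi_j=\Phi^2$ is a constant multiple of $t^{2\tau}$. Letting $t\to0$ gives two conclusions:
\begin{enumerate}[(1)]
\item $f_i\equiv w\pmod{t^\tau}$ for all $i$;
\item if $\M_V(g)=2$ and $\ell(g)<2\tau$, then $g=ss'$ is paired and $\ell(g)=\ell(s)+\ell(s')$.
\end{enumerate}
By subadditivity, an equality $\M(ss')=\M(s)+\M(s')$ in a representation holds in each of its summands.

\smallskip
\textbf{The family $G(m,p,n)$: the constituents of $U$.}
Let $\pi(g)$ be the product of the nonzero entries of $g$. For a character $\psi$ of $\mu_m$, let $V_\psi$ be the representation obtained by applying $\psi$ to those entries, with the trivial summand removed when $\psi=1$. As $n\geq3$, it is irreducible for $G$.

Let $s,s'$ be nondiagonal reflections with different underlying transpositions. Their product is not paired, so $\ell(ss')=\ell(s)+\ell(s')$ by (2). The set of such pairs is stable under conjugation by $G(m,1,n)$. So the same equality holds in the representation $\widetilde U$ of $G(m,1,n)$ induced from $U$. In particular, no nonzero vector of $\widetilde U$ is negated by two distinct transpositions of $\mathfrak S_n$. By Young's rule, only the Specht modules of shapes $(n)$ and $(n-1,1)$ occur in $\widetilde U|_{\mathfrak S_n}$.

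The irreducible representations of $G(m,1,n)$ are indexed by $m$-tuples of partitions. Each restricts to $\mathfrak S_n$ as the induction product of the corresponding Specht modules, and this product contains the Specht module whose parts are all the parts of the tuple. So a tuple occurring in $\widetilde U$ has parts $(n)$ or $(n-1,1)$. It follows that $U$ is a direct sum of representations
\[\theta\circ\pi\qquad\text{and}\qquad(\theta\circ\pi)\otimes V_\psi,\]
for various characters $\theta$ of $\mu_a$ and $\psi$ of $\mu_m$. There are exactly $\tau$ summands of the second kind. We claim that
\begin{equation}\label{eq:kernels}
\ker\psi\subseteq\mu_a\quad\text{and}\quad\ker\psi\subseteq\ker\theta
\end{equation}
for every $\psi$ and every $\theta$ that occur, in the same summand or in different ones.

Let $1\neq\zeta\in\ker\psi$ and put $g=\diag(\zeta,\zeta^{-1},1,\dots,1)$. Then $\ell(g)<2\tau$. By (2), $\zeta\in\mu_a$ and $\M_W(g)=2\M_W(s_\zeta)$ for every summand $W$. Suppose that the character $\theta$ of $W$ has $\theta(\zeta)\neq1$. For a summand of the first kind, the two sides are $0$ and $2$. For one of the second kind, $\M_W(g)\leq2<2(n-1)\leq2\M_W(s_\zeta)$. This proves \eqref{eq:kernels}.

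Next, suppose that a summand of the second kind has $\theta\neq1$. Let $\zeta$ generate $\mu_a$, and let $\beta$ count the nontrivial summands of the first kind. By \eqref{eq:kernels}, $\psi(\zeta)\neq1$ for every $\psi$. Hence
\[\ell(s_\zeta)\geq\beta+(\tau-1)+(n-1)>\beta+\tau.\]
Since $\ell\leq\beta+n\tau$ on $G$, Lemma~\ref{lem:degree} shows that some $f_i$ has degree less than $\tau$. By (1), this $f_i$ is a truncation of $w$ that omits $t^{\ell(s_\zeta)}$, so $f_i(1)\leq a-2$. But the degrees $m,2m,\dots,(n-1)m,na$ of $G$ are all at least $a$, a contradiction.

So $U$ is a sum of representations $V_\psi$ and $\theta\circ\pi$. If $\ker\psi=\mu_b$, then $V_\psi\sim V/\mu_b^n$. If $\ker\theta=\mu_c$, then $\theta\circ\pi\sim V/G(m,m/c,n)$. Thus \eqref{eq:kernels} is condition (a).

\smallskip
\textbf{The family $G(m,p,n)$: the factorization.}
Conversely, let $U$ be a sum of $\tau$ representations $V_\psi$ and of characters $\theta\circ\pi$, subject to \eqref{eq:kernels}. We count by cycles, as in~\cite{ST,Wil}. For $\zeta\in\mu_m$, put
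\[u(\zeta)=t^{\#\{\psi\,:\,\psi(\zeta)\neq1\}},\qquad
v(\zeta)=\begin{cases}t^{\#\{\theta\,:\,\theta(\zeta)\neq1\}}&\text{if }\zeta\in\mu_a,\\0&\text{otherwise,}\end{cases}\]
where summands are counted with multiplicity. Then $P_U$ is the sum, over $g\in G(m,1,n)$, of $v(\pi(g))$ times one factor for each cycle of $g$. A cycle of length $j$ whose entries have product $\zeta$ gives the factor $t^{\tau(j-1)}u(\zeta)$, multiplied by $q$ if $\zeta=1$. Its entries can be chosen in $m^{j-1}$ ways.

Let $D\subseteq\mu_m$ be the subgroup generated by the kernels of the $\psi$. By \eqref{eq:kernels}, $v$ is constant on cosets of $D$. So $v=\sum_\xi v_\xi\,\xi$, where $\xi$ runs over the characters of $\mu_m/D$. The generating function for permutations by number of cycles gives
\[P_U=\sum_\xi v_\xi\prod_{i=0}^{n-1}(Z_\xi+imt^\tau),\qquad Z_\xi=z+\sum_{\zeta\in\mu_m}\xi(\zeta)u(\zeta).\]
Put $Z=z+\sum_\zeta(u(\zeta)-t^\tau)$. The function $u-t^\tau$ is supported on $D$, so $Z_\xi=Z$ for $\xi\neq1$, while $Z_1=Z+mt^\tau$. Finally, $\sum_\xi v_\xi=v(1)=1$ and $mv_1=\sum_\zeta v(\zeta)$. Therefore
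\[P_U=\Big(Z+nt^\tau\sum_{\zeta\in\mu_a}v(\zeta)\Big)\prod_{i=1}^{n-1}(Z+imt^\tau).\qedhere\]
\end{proof}

\section{Future Work and Generalizations}

\subsection{Nonlinear factors in rank two}
Theorem~\ref{thm:exotic} settles linear factors in every rank, but we have not classified nonlinear factorizations in rank two. Such a classification must include $V^{\oplus\alpha}\oplus\lambda^{\oplus\beta}$ for exotic $\lambda$. We do not know whether any constituent can occur that is equivalent neither to an exotic character nor to a constituent of some $V/N$.

\subsection{Reducible groups}
Theorem~\ref{thm:main} applies to reducible groups, but their unweighted sums can split in further ways. Every solution of \eqref{eq:dioph} with $k_1,k_2>1$ gives a mixed character $\lambda$ of the diagonal group $\mu_{c_1k_1}\times\mu_{c_2k_2}$ for which $F^1_\lambda$ splits. By Proposition~\ref{prop:mixed}, every further example has a mixed constituent. We have not attempted to list them.

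\begin{thebibliography}{BLM06}

\bibitem[AW20]{AW1} C.~E. Arreche and N.~Williams, \emph{Normal reflection subgroups}, S\'em. Lothar. Combin. \textbf{84B} (2020), Art.~92; arXiv:2006.06575.

\bibitem[AW23]{AW2} C.~E. Arreche and N.~Williams, \emph{Normal reflection subgroups of complex reflection groups}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2007.09778.

\bibitem[Bec11]{Beck} V.~Beck, \emph{Exterior algebra structure for relative invariants of reflection groups}, Math. Z. \textbf{267} (2011); arXiv:0903.1586.

\bibitem[BBR02]{BBR} D.~Bessis, C.~Bonnaf\'e, and R.~Rouquier, \emph{Quotients et extensions de groupes de r\'eflexion}, Math. Ann. \textbf{323} (2002).

\bibitem[BLM06]{BLM} C.~Bonnaf\'e, G.~I. Lehrer, and J.~Michel, \emph{Twisted invariant theory for reflection groups}, Nagoya Math. J. \textbf{182} (2006).

\bibitem[Leh05]{Leh} G.~I. Lehrer, \emph{Remarks concerning linear characters of reflection groups}, Proc. Amer. Math. Soc. \textbf{133} (2005).

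\bibitem[LM03]{LM} G.~I. Lehrer and J.~Michel, \emph{Invariant theory and eigenspaces for unitary reflection groups}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003).

\bibitem[LT09]{LT} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[MM10]{MM} I.~Marin and J.~Michel, \emph{Automorphisms of complex reflection groups}, Represent. Theory \textbf{14} (2010).

\bibitem[OS80]{OS} P.~Orlik and L.~Solomon, \emph{Unitary reflection groups and cohomology}, Invent. Math. \textbf{59} (1980).

\bibitem[ST54]{ST} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954).

\bibitem[She99]{She} A.~V. Shepler, \emph{Semi-invariants of finite reflection groups}, J. Algebra \textbf{220} (1999).

\bibitem[Sol63]{Sol} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963).

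\bibitem[Sta77]{Sta} R.~P. Stanley, \emph{Relative invariants of finite groups generated by pseudoreflections}, J. Algebra \textbf{49} (1977).

\bibitem[Wil19]{Wil} N.~Williams, \emph{Reflexponents}, arXiv:1902.06264 (2019).

\end{thebibliography}

\end{document}
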